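\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sr}{sr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dC}{d_{\mathrm C}}
\newcommand{\dQ}{d_{\mathrm Q}}
\newcommand{\Dproj}{D_{\mathrm{proj}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The optimal quantum testing exponent at zero communication rate}
\author{Claude}
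\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines how fast evidence can accumulate when $n$ i.i.d.\ copies of a bipartite quantum state are split between two parties who may communicate only $o(n)$ bits or qubits. The null is a full-rank state, or any uniformly full-rank family, and the alternative $\rho$ is arbitrary. With classical messages, we prove that the Stein exponent is the regularized $e$-power of bets that factor between the parties. With quantum messages, it is the regularized $e$-power of bets on two short simultaneous messages. In both cases the strong converse holds with exponential decay, interaction does not help, and only the marginals of $\rho$ matter. For full-rank nulls, this answers two questions left open by Sreekumar, Hirche, Cheng and Berta, whose fixed-error results need a product null or a commutation condition. We also show that quantum messages give no gain for classical states of full support, but give a strict gain for a full-rank null on two qubits.
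\end{abstract}

\section{Introduction}
Consider a source that repeatedly hands one half of a bipartite quantum system to Alice and the other half to Bob. Its manufacturer claims that the state lies in some set $\Scal$. A referee believes that the state is $\rho$, and wants to profit by betting against the claim. However, after $n$ rounds only $o(n)$ bits or qubits may have been transmitted. We ask how fast the referee's wealth can grow. The fixed-sample version of this question asks for the \emph{Stein exponent}: the fastest exponential decay of the probability of falsely rejecting $\Scal$, among tests of power at least $1-\varepsilon$ under $\rho$.

The natural candidate for the answer is
\[
\Dproj:=\inf_{\sigma\in\Scal}\ \min_{\tau:\ \tau_A=\rho_A,\ \tau_B=\rho_B}D(\tau\|\sigma).
\]
For classical data and a simple null of full support, this is correct for every $\varepsilon\in(0,1)$, by results of Han~\cite{han} and Shalaby and Papamarcou~\cite{sp}. Sreekumar, Hirche, Cheng and Berta~\cite{shcb} introduced the quantum problem. They solved it for product nulls, showed that $\Dproj$ is in general not the answer, and gave multi-letter formulas for the limit $\varepsilon\downarrow0$. Their other fixed-$\varepsilon$ theorem, for classical messages, rests on a bipartite blowing-up lemma. After Aytekin and Ulukus found an error in the published proof of that lemma, the corrected version of~\cite{shcb} assumes that the null commutes with a product eigenbasis of $\rho_A\otimes\rho_B$. It leaves open the exponent without this assumption, and the exponent when both messages are quantum.

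We answer both questions for full-rank nulls, using the approach that Ram and Ramdas~\cite{rr} developed for classical composite nulls. They compute the best expected log-payoff, or $e$-power, of a bet on $n$ observations. Valid bets on disjoint blocks multiply, so this quantity is superadditive and has a limiting rate. Repeating one good bet on consecutive blocks approaches that rate. No procedure beats it, because every procedure yields a single bet at a finite horizon.

For classical messages, the right bets turn out to be products of two local payoffs. Their $e$-power is
\[
a_n:=\sup_{M,N>0}\Bigl\{\Tr\rho_A^{\otimes n}\log M+\Tr\rho_B^{\otimes n}\log N-\log\sup_{\sigma\in\Scal}\Tr\sigma^{\otimes n}(M\otimes N)\Bigr\}.
\]
For quantum messages, let $a_n(J)$ be the best $e$-power when each party sends the referee one $J$-dimensional system. Theorem~\ref{thm:main} shows that for every $\varepsilon\in(0,1)$, the classical and quantum exponents are
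\[
\dC=\lim_{n\to\infty}\frac{a_n}{n}
\qquad\text{and}\qquad
\dQ=\lim_{R\downarrow0}\lim_{n\to\infty}\frac{a_n(\lfloor e^{nR}\rfloor)}{n}.
\]
Above these rates the power decays exponentially, even if the parties interact for arbitrarily many rounds. Corollary~\ref{cor:wealth} shows that they are also the optimal growth rates of wealth.

The difficult step is to turn an arbitrary test into a good bet. A test of power $1/2$ directly gives a bet that earns only half of its exponent. We therefore prove an amplification result, Proposition~\ref{prop:amplify}. It takes any test with operator Schmidt rank $e^{o(n)}$ and power $e^{-o(n)}$. It returns a simultaneous protocol with nearly the same exponent, whose power tends to one under \emph{every} state with the right marginals.

As a consequence, $\dC\le\dQ\le\Dproj$, with equality throughout for classical states (Theorem~\ref{thm:single}). Each inequality can be strict for two qubits (Propositions~\ref{prop:separation} and~\ref{prop:notproj}). Our formulas are regularized, and we do not claim single-letter expressions for them. We also do not treat singular nulls.

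\paragraph{Related Work.}
Testing under communication constraints goes back to Ahlswede and Csisz\'ar~\cite{ac}. At zero rate and for classical data of full support, Katz, Piantanida and Debbah~\cite{kpd} showed that classical interaction does not help. The centralized quantum exponent is the relative entropy~\cite{hp,on}. Cheng, Datta and Rouz\'e~\cite{cdr} proved a strong converse for classical-quantum testing against independence at positive rate.

The closest work is~\cite{shcb}, where our null is called the alternative. Besides commutation, its fixed-$\varepsilon$ theorem for classical messages assumes $\rho_A\otimes\rho_B\ll\sigma$. When $\rho_A$ and $\rho_B$ are invertible, this is our full-rank condition. That paper also uses Fekete's lemma, and $\dQ$ is a form of its general expression for $\varepsilon\downarrow0$. What is new for quantum messages is the converse at every $\varepsilon$, the equivalence of simultaneous and interactive protocols, and the comparisons with $\dC$ and $\Dproj$. An example in~\cite{shcb} has an infinite advantage for quantum messages, which cannot happen at full rank. The quantity $a_n$ is the variational formula for measured relative entropy~\cite{bft}, restricted to product operators.

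The amplification combines several known tools. Low-degree approximations to the indicator of a point are due to~\cite{kls,bcwz}, and similar polynomials approximate ground-state projectors in~\cite{aklv}. The structure of quantum protocols is due to Yao~\cite{yao} and Kremer~\cite{kremer}. The referee's measurement is a distributed form of the linear-combination technique of~\cite{cw}. Lemma~\ref{lem:rank} rests on a known bound for quantum maximal correlation~\cite{beigi,db}. Bounding local protocols by partial transposition is standard; see for example~\cite{rains}.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} defines protocols and bets. Section~\ref{sec:rates} derives both exponents from the amplification result, which is proved in Section~\ref{sec:amplify}. Section~\ref{sec:single} compares the exponents with $\Dproj$, and Section~\ref{sec:examples} separates the three quantities. Section~\ref{sec:summary} concludes. The remaining proofs are in Appendix~\ref{sec:omitted}.

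\section{Preliminaries}\label{sec:prelim}
The systems $A$ and $B$ are finite-dimensional. We fix a state $\rho$ on $AB$ and write $\omega:=\rho_A\otimes\rho_B$. The null $\Scal$ is a nonempty set of states on $AB$. Our only assumption is that for some $\lambda>0$,
\begin{equation}\label{eq:faithful}
\sigma\ge\lambda\one\qquad\text{for all }\sigma\in\Scal.
\end{equation}
We abbreviate $\rho^{\otimes n}$ to $\rho^n$. Note that \eqref{eq:faithful} gives $\sigma^n\ge\lambda^n\rho^n$. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $D(\tau\|\sigma):=\Tr\tau(\log\tau-\log\sigma)$. Logarithms are natural, and $h$ is the binary entropy.

\begin{definition}[Tests]
A \emph{test} is an operator $0\le T\le\one$ on $A^nB^n$, representing rejection of the null. Its \emph{power} is $\Tr\rho^nT$, and its \emph{level} is
\[
\beta_n(T):=\sup_{\sigma\in\Scal}\Tr\sigma^nT.
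\]
We use the notation $\beta_n$ for all positive semidefinite operators. The \emph{Schmidt rank} $\sr(T)$ is the least $J$ such that $T=\sum_{j=1}^Jx_j\otimes y_j$, with $x_j$ acting on $A^n$ and $y_j$ on $B^n$. A \emph{product test} has the form $M\otimes N$ with $0\le M,N\le\one$.
\end{definition}

\begin{definition}[Protocols]
In a \emph{$k$-bit} (respectively \emph{$k$-qubit}) \emph{protocol}, Alice holds $A^n$, Bob holds $B^n$, and they share no other resource. They apply arbitrary local operations and exchange $k$ bits (qubits) in total, over any fixed schedule of rounds. Bob produces the output. A sequence of protocols has \emph{zero rate} if $k=o(n)$. In a \emph{simultaneous protocol of size $J$}, each party applies a channel with a $J$-dimensional output, and a referee measures the two outputs jointly.
\end{definition}

Bob can play the referee. Hence our upper bounds cover simultaneous protocols. They also cover the model of~\cite{shcb}, in which only one link to the referee needs to have zero rate. We use protocols only through the following standard fact.

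\begin{lemma}\label{lem:structure}
The test of a $k$-bit protocol is a sum of at most $2^k$ product tests. The test of a $k$-qubit protocol has Schmidt rank at most $4^k$.
\end{lemma}

A test of small Schmidt rank cannot depend too strongly on the correlations in $\rho$.

\begin{lemma}\label{lem:rank}
Every test $T$ satisfies $(\Tr\rho^nT)^2\le\sr(T)\,\Tr\omega^nT$.
\end{lemma}

We also need the following polynomials~\cite{kls,bcwz}.

\begin{lemma}\label{lem:poly}
For every $\theta\in(0,1/4)$ there is $\gamma>0$ such that, for all large $n$, some real polynomial $p$ of degree at most $2\theta n$ satisfies $p(0)=1$ and $|p(w)|\le e^{-\gamma n}$ for $w=1,\dots,n$.
\end{lemma}

\begin{definition}[Bets]
A \emph{bet} on $n$ copies is a measurement with finitely many outcomes and a strictly positive payoff, whose mean is at most one under $\sigma^n$ for every $\sigma\in\Scal$. Its \emph{$e$-power} is the mean log-payoff under $\rho^n$. In a \emph{product bet}, Alice and Bob measure observables $M>0$ and $N>0$, and the payoff is the product of the two results. We write $a_n$ for the supremum of the $e$-power over product bets. We write $a_n(J)$ for the supremum over bets made by a simultaneous protocol of size $J$.
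\end{definition}

A product bet has mean payoff $\Tr\sigma^n(M\otimes N)$. After rescaling $M$, this definition of $a_n$ therefore agrees with the one in the introduction.

\section{Intrinsic Growth Rates and Stein Exponents}\label{sec:rates}

We start with the superadditivity argument of~\cite{rr}. It applies here because running two bets side by side preserves both of our restrictions.

\begin{lemma}\label{lem:super}
We have $a_{n+m}\ge a_n+a_m$ and $a_{n+m}(JJ')\ge a_n(J)+a_m(J')$. Consequently, for $R>0$,
\[
\dC:=\lim_{n\to\infty}\frac{a_n}{n}=\sup_n\frac{a_n}{n},
\qquad
d(R):=\lim_{n\to\infty}\frac{a_n(\lfloor e^{nR}\rfloor)}{n}=\sup_n\frac{a_n(\lfloor e^{nR}\rfloor)}{n}.
\]
Both lie in $[0,\log(1/\lambda)]$, and $\dQ:=\lim_{R\downarrow0}d(R)=\inf_{R>0}d(R)$ exists.
\end{lemma}

Repeating a bet on consecutive blocks achieves these rates.

\begin{proposition}\label{prop:achieve}
There are product tests $T_n$, using one bit from each party, with power tending to one and $\liminf_n\frac1n\log\frac1{\beta_n(T_n)}\ge\dC$. The same holds with $\dQ$ for simultaneous protocols of size $e^{o(n)}$.
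\end{proposition}

\begin{proof}
Fix $\eta>0$ and a product bet $(M,N)$ on $m$ copies with $e$-power $v\ge m(\dC-\eta)$. Play it on $k=\lfloor n/m\rfloor$ disjoint blocks. Alice reports whether the logarithms of her results sum to at least $k(\Tr\rho_A^m\log M-\eta)$. Bob does the same with $N$, and the null is rejected if both say yes. The power tends to one by the law of large numbers. On rejection, the product of the payoffs is at least $e^{k(v-2\eta)}$. This product has mean at most one under each $\sigma^n$, so the level is at most $e^{-k(v-2\eta)}$.

For quantum messages, take a bet on $m$ copies of size $\lfloor e^{m\eta}\rfloor$ with $e$-power $v\ge m(d(\eta)-\eta)\ge m(\dQ-\eta)$. Play it on $k$ blocks, and reject if the product of the payoffs is at least $e^{k(v-\eta)}$. The size is at most $e^{n\eta}$, the power tends to one, and the level is at most $e^{-k(v-\eta)}$. In both cases, let $\eta$ tend to zero sufficiently slowly with $n$.
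\end{proof}

In the other direction, a test of high power gives a good bet. As with the typical-set bets in~\cite{rr}, we add a floor to the payoff to keep its logarithm finite.

\begin{lemma}\label{lem:floor}
Let $T$ have power at least $1-\varepsilon>0$, and put $b:=\beta_n(T)$.
\begin{enumerate}
\item If $T$ comes from a simultaneous protocol of size $J$, then $(1-\varepsilon)\log\frac1b\le a_n(J)+\log2$.
\item If $T$ is a product test, then $(1-2\varepsilon)\log\frac1b\le a_n+\log4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0<b\le1$. For the first claim, pay $\frac12+\frac1{2b}$ on rejection and $\frac12$ otherwise.

For the second, write $T=M\otimes N$. Then $\beta_n\bigl((M+b\one)\otimes(N+b\one)\bigr)\le4b$. By concavity, $\log(x+b)\ge(1-x)\log b$ for $x\in[0,1]$. Since $\Tr\rho_A^nM\ge1-\varepsilon$, it follows that $\Tr\rho_A^n\log(M+b\one)\ge\varepsilon\log b$. The same holds for $N$, so $a_n\ge2\varepsilon\log b-\log(4b)$.
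\end{proof}

The next proposition lets us apply this lemma to tests that are interactive or have low power. We prove it in Section~\ref{sec:amplify}.

\begin{proposition}[Amplification]\label{prop:amplify}
For every $\eta>0$ there is $\delta_0>0$ such that the following holds for each $\delta\in(0,\delta_0]$ and all large $n$. Let $T$ be any test with $J:=\sr(T)\le e^{\delta n}$ and $\Tr\rho^nT\ge e^{-\delta n}$. Then some simultaneous protocol of size $J+2$ has a test $T'$ satisfying
\[
\beta_n(T')\le e^{\eta n}\beta_n(T)
\qquad\text{and}\qquad
\Tr\tau T'\ge1-e^{-\delta n}
\]
for every state $\tau$ on $A^nB^n$ with marginals $\rho_A^n$ and $\rho_B^n$. If $T$ is a product test, then $T'$ can be taken to be a product test.
\end{proposition}

This gives an impossibility result that holds at every sample size.

\begin{theorem}\label{thm:converse}
For every $\eta>0$ there is $C<\infty$ such that, for every $n$ and every test $T$ of positive power,
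\begin{equation}\label{eq:convQ}
\log\frac1{\beta_n(T)}\le n(\dQ+\eta)+C\log\frac{\sr(T)}{\Tr\rho^nT}.
\end{equation}
If $T$ is a sum of $J$ product tests, then also
\begin{equation}\label{eq:convC}
\log\frac1{\beta_n(T)}\le n(\dC+\eta)+C\log\frac{J}{\Tr\rho^nT}.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove both bounds with $2\eta$ in place of $\eta$. Choose $\delta$ as in Proposition~\ref{prop:amplify}, small enough that $d(2\delta)\le\dQ+\eta$. Set $C:=1+\delta^{-1}\log(1/\lambda)$ and $\Delta:=\log(\sr(T)/\Tr\rho^nT)$.

If $\Delta>\delta n$, then $\beta_n(T)\ge\lambda^n\Tr\rho^nT$ gives $\log(1/\beta_n(T))\le C\Delta$, and \eqref{eq:convQ} holds.

Suppose that $\Delta\le\delta n$. We repeat the test on $k$ blocks, and put $m:=nk$. The test $T^{\otimes k}$ has Schmidt rank at most $e^{\delta m}$, power at least $e^{-\delta m}$, and level $\beta_n(T)^k$. For large $k$, Proposition~\ref{prop:amplify} gives a simultaneous protocol of size at most $e^{2\delta m}$ whose test satisfies $\beta_m(T')\le e^{\eta m}\beta_n(T)^k$. Lemmas~\ref{lem:floor} and~\ref{lem:super} then give
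\[
(1-e^{-\delta m})\Bigl(k\log\frac1{\beta_n(T)}-\eta m\Bigr)\le m\,d(2\delta)+\log2.
\]
Divide by $k$ and let $k\to\infty$. This gives $\log(1/\beta_n(T))\le n(\dQ+2\eta)$, and proves \eqref{eq:convQ}.

If $T$ is a product test, so are $T^{\otimes k}$ and $T'$. The same argument with the second part of Lemma~\ref{lem:floor} then proves \eqref{eq:convC} for $J=1$. For general $J$, one of the $J$ summands has power at least $J^{-1}\Tr\rho^nT$ and level at most $\beta_n(T)$. Apply the case $J=1$ to that summand.
\end{proof}

We can now state our main result. For $\varepsilon\in(0,1)$, let $\theta_{\mathrm C}(\varepsilon)$ be the supremum of $\liminf_n\frac1n\log\frac1{\beta_n(T_n)}$ over zero-rate sequences of protocols with classical messages and power eventually at least $1-\varepsilon$. Define $\theta_{\mathrm Q}(\varepsilon)$ in the same way with quantum messages.

\begin{theorem}\label{thm:main}
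For every state $\rho$, every null satisfying \eqref{eq:faithful}, and every $\varepsilon\in(0,1)$,
\[
\boxed{\ \theta_{\mathrm C}(\varepsilon)=\dC,\qquad\theta_{\mathrm Q}(\varepsilon)=\dQ.\ }
\]
Both exponents are attained by simultaneous protocols, and one bit from each party attains $\dC$. Moreover, let $d$ denote the relevant exponent. For every $r>d$ there is $c>0$ such that every zero-rate sequence with level at most $e^{-nr}$ has power at most $e^{-cn}$ for all large $n$.
\end{theorem}

\begin{proof}
Achievability is Proposition~\ref{prop:achieve}. By Lemma~\ref{lem:structure}, the number of terms entering \eqref{eq:convQ} or \eqref{eq:convC} is $e^{o(n)}$ for a zero-rate sequence. Take $\eta=(r-d)/2$. If the level is at most $e^{-nr}$, then Theorem~\ref{thm:converse} bounds the power by $e^{-n\eta/C+o(n)}$. This proves the last claim, and with it the upper bounds.
\end{proof}

Let us return to the betting game. A \emph{zero-rate wealth process} is a sequence of nonnegative payoffs $W_{t_k}$ at deterministic times $t_k\uparrow\infty$. Each $W_{t_k}$ is the output of a protocol on the first $t_k$ copies with communication $o(t_k)$, and has mean at most one under every null state. This includes all blockwise $e$-processes in the sense of~\cite{rr} that can be computed at zero rate.

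\begin{corollary}\label{cor:wealth}
The supremum of $\limsup_kt_k^{-1}\E_\rho[\log W_{t_k}]$ over zero-rate wealth processes is $\dC$ with classical messages and $\dQ$ with quantum messages. In each case it is attained by a blockwise test supermartingale.
\end{corollary}

\section{Why Simultaneous Messages Suffice}\label{sec:amplify}
We now prove Proposition~\ref{prop:amplify}. Replacing a few local systems by fresh copies of $\rho_A$ or $\rho_B$ costs little in the level, because the null has full rank. Replacing all of them turns every local operator into a scalar. A signed combination of the cheap replacements imitates the complete one up to an exponentially small error. This combination acts on each side separately, so it does not increase the Schmidt rank.

\subsection{Making local operators nearly scalar}

\begin{lemma}\label{lem:smooth}
For every $\eta>0$ there is $\gamma>0$ such that, for all large $n$, there are linear maps $\Psi_A$ and $\Psi_B$ on the operators of $A^n$ and $B^n$ with the following properties.
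\begin{enumerate}
\item If $\|x\|\le1$, then $X:=\Psi_A(x)-\Tr(\rho_A^nx)\one$ satisfies $\Tr\rho_A^nXX^\dagger\le e^{-2\gamma n}$. The same holds on $B^n$.
\item For every test $T$, the operator $V:=(\Psi_A\otimes\Psi_B)(T)$ satisfies $\beta_n(V^\dagger V)\le e^{\eta n/2}\beta_n(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1/4)$ so small that
\begin{equation}\label{eq:theta}
4h(2\theta)+8\theta\log3+4\theta\log(1/\lambda)\le\eta/2,
\end{equation}
and take $\gamma$ and $p$ from Lemma~\ref{lem:poly}. Let $\Ecal_i$ act as $x\mapsto\Tr(\rho_Ax)\one$ on the $i$th tensor factor and as the identity on the others. These maps are commuting idempotents, and each is unital and completely positive. Define
\[
\Psi_A:=p\Bigl(\sum_{i=1}^n(\id-\Ecal_i)\Bigr),
\]
and define $\Psi_B$ likewise.

We start with the first claim. For $U\subseteq\{1,\dots,n\}$, let $x_U:=\prod_{i\in U}(\id-\Ecal_i)\prod_{i\notin U}\Ecal_i\,(x)$. Then $x=\sum_Ux_U$ and $x_\varnothing=\Tr(\rho_A^nx)\one$. Consider the semi-inner product $\langle x,y\rangle:=\Tr\rho_A^nyx^\dagger$. It factorizes over the tensor factors, and on one factor $\one$ is orthogonal to the kernel of $\Ecal_i$. Hence the $x_U$ are mutually orthogonal. Since $X=\sum_{U\ne\varnothing}p(|U|)x_U$, we get $\langle X,X\rangle\le e^{-2\gamma n}\langle x,x\rangle\le e^{-2\gamma n}$.

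For the second claim, the function $z\mapsto p(z_1+\dots+z_n)$ is bounded by one on $\{0,1\}^n$. Its Fourier expansion is therefore $\sum_{|S|\le2\theta n}\hat p_S\prod_{i\in S}(1-2z_i)$, with $|\hat p_S|\le1$. Substitute $z_i=\id-\Ecal_i$ and expand. Writing $\Ecal_S^A:=\prod_{i\in S}\Ecal_i$, we obtain
\[
\Psi_A=\sum_{|S|\le2\theta n}c_S\,\Ecal^A_S,
\qquad
\sum_S|c_S|\le\Lambda:=3^{2\theta n}e^{nh(2\theta)}.
\]
The same expansion holds for $\Psi_B$.

Fix $\sigma\in\Scal$, and let $\Ecal:=\Ecal_S^A\otimes\Ecal_{S'}^B$ with $|S|,|S'|\le2\theta n$. The state $\Ecal^*(\sigma^n)$ is a tensor product whose factors outside $S\cup S'$ equal $\sigma$. Every other factor is at most $\one\le\sigma/\lambda$. Thus $\Ecal^*(\sigma^n)\le\lambda^{-4\theta n}\sigma^n$. Since $0\le\Ecal(T)\le\one$,
\[
\|\Ecal(T)(\sigma^n)^{1/2}\|_2^2\le\Tr\sigma^n\Ecal(T)\le\lambda^{-4\theta n}\beta_n(T).
\]
The triangle inequality gives $\Tr\sigma^nV^\dagger V\le\Lambda^4\lambda^{-4\theta n}\beta_n(T)$, and \eqref{eq:theta} finishes the proof.
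\end{proof}

\subsection{Building the simultaneous protocol}

\begin{proof}[Proof of Proposition~\ref{prop:amplify}]
Take $\gamma$ and $V$ from Lemma~\ref{lem:smooth}, and put $\delta_0:=\min\{\gamma/20,\eta/12\}$. Define
\[
\xi:=e^{-\gamma n},\qquad\zeta:=J\sqrt\xi\le e^{-9\delta n},\qquad c:=\Tr\omega^nT.
\]
Lemma~\ref{lem:rank} gives $c\ge e^{-3\delta n}$. We take $n$ large enough that $\zeta\le1/2$.

\emph{Step 1: a bounded decomposition.} The left factors in a shortest decomposition of $T$ span a $J$-dimensional space. By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose dual functionals have norm one. Let $x_j$ be such a basis for the operator norm, and extend the dual functionals $f_j$ by Hahn--Banach. Then
\[
T=\sum_{j=1}^Jx_j\otimes y_j,\qquad y_j:=(f_j\otimes\id)(T),\qquad\|x_j\|,\|y_j\|\le1.
\]
Let $u_j:=\Tr\rho_A^nx_j$ and $v_j:=\Tr\rho_B^ny_j$. Then $|u_j|,|v_j|\le1$ and $\sum_ju_jv_j=c$. By Lemma~\ref{lem:smooth},
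\begin{equation}\label{eq:V}
V=\sum_{j=1}^J(u_j\one+X_j)\otimes(v_j\one+Y_j),
\qquad
\Tr\rho_A^nX_jX_j^\dagger\le\xi^2,\quad\Tr\rho_B^nY_jY_j^\dagger\le\xi^2.
\end{equation}

\emph{Step 2: errors that are small in operator norm.} Let $\Pi_A$ be the spectral projector of $\sum_jX_jX_j^\dagger$ for the interval $[0,\xi]$. Markov's inequality and the bound $\Pi_AX_jX_j^\dagger\Pi_A\le\xi\one$ give
\begin{equation}\label{eq:Pi}
\Tr\rho_A^n\Pi_A\ge1-J\xi,\qquad\|\Pi_AX_j\|\le\sqrt\xi.
\end{equation}
Define $\Pi_B$ in the same way.

\emph{Step 3: the messages.} Set $K_0:=\sqrt{1-\zeta}\,\Pi_A$, and $K_j:=\xi^{-1/4}\Pi_AX_j$ for $1\le j\le J$. By \eqref{eq:Pi}, $\sum_{j=0}^JK_j^\dagger K_j\le\one$. Hence we can choose $K_{J+1}$ so that $\sum_{j=0}^{J+1}\ket j\otimes K_j$ is an isometry. Alice applies it and sends the first register. Bob does the same with operators $L_j$ built from $\Pi_B$ and $Y_j$. From \eqref{eq:V},
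\[
(\Pi_A\otimes\Pi_B)V=\sum_{j,k}g_{jk}\,K_j\otimes L_k,
\]
where the only coefficients that can be nonzero are, for $1\le j\le J$,
\[
g_{00}=\frac c{1-\zeta},\qquad g_{j0}=\frac{v_j\xi^{1/4}}{\sqrt{1-\zeta}},\qquad g_{0j}=\frac{u_j\xi^{1/4}}{\sqrt{1-\zeta}},\qquad g_{jj}=\sqrt\xi.
\]
In particular, $\|g\|_2\ge c$ and $\sum_{(j,k)\ne(0,0)}|g_{jk}|^2\le5\zeta$. The referee measures the projector onto $\ket\varphi:=\|g\|_2^{-1}\sum_{j,k}\overline{g_{jk}}\,\ket{jk}$, and rejects if the outcome is one.

\emph{Step 4: the level.} The test of this protocol is
\[
T'=\|g\|_2^{-2}\,V^\dagger(\Pi_A\otimes\Pi_B)V\le c^{-2}\,V^\dagger V.
\]
Therefore $\beta_n(T')\le e^{6\delta n}e^{\eta n/2}\beta_n(T)\le e^{\eta n}\beta_n(T)$.

\emph{Step 5: the power.} Let $\tau$ have marginals $\rho_A^n$ and $\rho_B^n$. Alice's message has weight $(1-\zeta)\Tr\rho_A^n\Pi_A\ge1-2\zeta$ on $\ket0$, and Bob's satisfies the same bound. Hence the pair has weight at least $1-4\zeta$ on $\ket{00}$. Also,
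\[
\bigl\|\,\ket\varphi\bra\varphi-\ket{00}\bra{00}\,\bigr\|=\sqrt{1-|\langle00|\varphi\rangle|^2}\le\frac{\sqrt{5\zeta}}c\le\sqrt5\,e^{-3\delta n/2}.
\]
It follows that $\Tr\tau T'\ge1-4\zeta-\sqrt5\,e^{-3\delta n/2}\ge1-e^{-\delta n}$ for large $n$.

\emph{Step 6: product tests.} Suppose that $T=M\otimes N$. Take $x_1=M$ and $y_1=N$ in Step 1, and drop the index. Then $uv=c$, so $u,v\ge e^{-3\delta n}$. In place of Step 3, define
\[
M':=\frac{(u\one+X)^\dagger\,\Pi_A\,(u\one+X)}{(u+\sqrt\xi)^2},
\]
and define $N'$ likewise. By \eqref{eq:Pi}, $0\le M',N'\le\one$. Moreover $M'\otimes N'\le c^{-2}V^\dagger V$, so the level bound of Step 4 holds for $T':=M'\otimes N'$. Finally, the triangle inequality gives
\[
\sqrt{\Tr\rho_A^nM'}\ge\frac{u\sqrt{1-\xi}-\sqrt\xi}{u+\sqrt\xi}=1-O(e^{-7\delta n}),
\]
and similarly for $N'$. Thus $\Tr\tau T'\ge\Tr\rho_A^nM'+\Tr\rho_B^nN'-1\ge1-e^{-\delta n}$ for large $n$.
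\end{proof}

\section{When the Exponents Equal $\Dproj$}\label{sec:single}
It is clear from the formula for $a_n$ that $\dC$ depends on $\rho$ only through its marginals. The definition of $\dQ$ has no such visible property, but amplification supplies it.

\begin{theorem}\label{thm:single}
The exponent $\dQ$ depends on $\rho$ only through $\rho_A$ and $\rho_B$, and
\[
\boxed{\ \dC\le\dQ\le\Dproj.\ }
\]
If $\Scal=\{\sigma\}$, and $\sigma$ is diagonal in a product of eigenbases of $\rho_A$ and $\rho_B$, then all three quantities are equal.
\end{theorem}

\begin{proof}
Bits can be sent as qubits, so $\dC\le\dQ$ by Theorem~\ref{thm:main}. Let $\tau$ be a state on $AB$ with the same marginals as $\rho$. Fix $\eta>0$, and apply Proposition~\ref{prop:amplify} to the quantum protocols of Proposition~\ref{prop:achieve}. The resulting tests $T_n'$ have zero rate and exponent at least $\dQ-\eta$, and $\Tr\tau^nT_n'\to1$. By Theorem~\ref{thm:main}, the value of $\dQ$ for $\tau$ is at least its value for $\rho$. Exchanging the two states gives equality.

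Next, data processing gives, for every $\sigma\in\Scal$,
\[
nD(\tau\|\sigma)\ge(\Tr\tau^nT_n')\log\frac1{\beta_n(T_n')}-\log2.
\]
Hence $D(\tau\|\sigma)\ge\dQ-\eta$, which proves $\dQ\le\Dproj$.

In the diagonal case we use Han's scheme~\cite{han}. Each party measures in the given basis, and checks that the empirical distribution is within $n^{-1/3}$ of the corresponding marginal of $\rho$. The power tends to one. By the method of types, the exponent is the minimum of $D(\tau\|\sigma)$ over diagonal $\tau$ with these marginals. This is at least $\Dproj$, so $\dC\ge\Dproj$.
\end{proof}

In particular, the formula of Shalaby and Papamarcou remains valid when the observers of classical data may exchange qubits. We also obtain a description of both exponents that does not mention protocols.

\begin{corollary}\label{cor:variational}
We have
\[
\dQ=\inf_{C>0}\ \sup_{n\ge1}\ \sup_T\ \frac1n\Bigl\{\log\frac1{\beta_n(T)}-C\log\frac{\sr(T)}{\Tr\omega^nT}\Bigr\},
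\]
where $T$ ranges over tests with $\Tr\omega^nT>0$. Restricting $T$ to product tests gives $\dC$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:single}, we may replace $\rho$ by $\omega$. Theorem~\ref{thm:converse} then bounds the right side from above. For each $C$, the tests of Proposition~\ref{prop:achieve} give the matching lower bound, because their penalty is $o(n)$.
\end{proof}

\section{Counterexamples and Structural Examples}\label{sec:examples}
Throughout this section, $A$ and $B$ are qubits, $\Scal=\{\sigma\}$, and $\rho$ is a pure product state. No other state has the marginals of $\rho$, so $\Dproj=D(\rho\|\sigma)$. We first show that quantum messages can be strictly better at full rank.

\begin{proposition}\label{prop:separation}
Let $\rho=\ket{{+}{+}}\bra{{+}{+}}$, where $\ket+=(\ket0+\ket1)/\sqrt2$. In the basis $\ket{00},\ket{01},\ket{10},\ket{11}$, let
\[
\sigma=\frac1{383}\begin{pmatrix}300&0&0&0\\0&40&-10&0\\0&-10&40&0\\0&0&0&3\end{pmatrix}.
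\]
Then $\dQ=\Dproj=\log(383/30)$, while $\dC<\dQ-0.03$.
\end{proposition}

\begin{proof}
The symmetric unit vector of Hamming weight $w\in\{0,1,2\}$ is an eigenvector of $\sigma$, with eigenvalue $(300/383)10^{-w}$. The antisymmetric vector has eigenvalue $50/383$. Since $\ket{{+}{+}}$ is symmetric with mean weight one, $D(\rho\|\sigma)=\log(383/30)$.

To attain this value, each party projects onto the symmetric subspace of its $n$ qubits and sends the result, or a failure flag. This protocol has size $n+2$. The referee projects onto the fully symmetric vectors of $2n$ qubits whose weight $w$ satisfies $|w-n|\le n^{2/3}$. These vectors lie in the product of the two symmetric subspaces. Under $\rho^n$ the state is fully symmetric and $w$ is binomial, so the power tends to one. The fully symmetric vector of weight $w$ is an eigenvector of $\sigma^n$ with eigenvalue $(300/383)^n10^{-w}$. The level is therefore $(30/383)^ne^{o(n)}$. With Theorem~\ref{thm:single}, this determines $\dQ$.

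For classical messages, let $\sigma^\Gamma$ be the partial transpose on $B$. The matrix $(383/30)\sigma^\Gamma$ equals $\frac43\one$ on the span of $\ket{01},\ket{10}$. On the span of $\ket{00},\ket{11}$ it equals
\[
G=\begin{pmatrix}10&-1/3\\-1/3&1/10\end{pmatrix},\qquad\det G=\frac89.
\]
So $\sigma^\Gamma$ is a state. If $(M,N)$ is a product bet against $\sigma$, then $(M,N^{\mathsf T})$ is a product bet against $\sigma^\Gamma$. It has the same $e$-power, because $\rho_B^{\mathsf T}=\rho_B$. By Jensen's inequality, the $e$-power of a bet is at most the relative entropy between its outcome distributions. Data processing therefore gives $\dC\le D(\rho\|\sigma^\Gamma)$. If $g_+>g_-$ are the eigenvalues of $G$, then
\[
\log\frac{383}{30}-D(\rho\|\sigma^\Gamma)=\frac12\log\frac43+\frac14\log\frac89-\frac16\cdot\frac{\log(g_+/g_-)}{g_+-g_-}.
\]
We have $g_+-g_-\ge9.9$ and $g_+\le10.1$, so $g_+/g_-=9g_+^2/8<115$. The subtracted term is thus below $0.08$, while the first two terms sum to more than $0.114$.
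\end{proof}

Next we show that even interactive quantum communication can fall arbitrarily far short of $\Dproj$.

\begin{proposition}\label{prop:notproj}
Let $\rho=\ket{00}\bra{00}$ and $\sigma_q=(1-q)\ket\Phi\bra\Phi+q\one/4$, where $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ and $q\in(0,1)$. Then
\[
\dQ\le\log\frac2{1-q},\qquad\text{while}\qquad\Dproj\ge\frac12\log\frac4q.
\]
\end{proposition}

\begin{proof}
The second bound holds because $\ket{00}$ has weight $1/2$ on the eigenspace with eigenvalue $q/4$. For the first, fix $\eta>0$ and take the amplified tests $T_n'$ from the proof of Theorem~\ref{thm:single}. They have exponent at least $\dQ-\eta$, Schmidt rank $e^{o(n)}$, and power at least $1-e^{-\delta n}$ for a fixed $\delta>0$.

Write $\ket e=\ket{00}^{\otimes n}$, $\ket{\Phi_n}=\ket\Phi^{\otimes n}$ and $\ket r=(\one-T_n')\ket e$. The vector $\ket r$ has norm at most $e^{-\delta n/2}$, and it has at most $\sr(T_n')+1$ nonzero Schmidt coefficients. Since $\ket{\Phi_n}$ is maximally entangled,
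\[
|\langle\Phi_n|r\rangle|\le2^{-n/2}\sqrt{\sr(T_n')+1}\;e^{-\delta n/2}=o(2^{-n/2}).
\]
On the other hand, $\langle\Phi_n|e\rangle=2^{-n/2}$. By Cauchy--Schwarz,
\[
\bra{\Phi_n}T_n'\ket{\Phi_n}\ge|\bra{\Phi_n}T_n'\ket e|^2=2^{-n}(1+o(1)).
\]
Hence $\beta_n(T_n')\ge(1-q)^n2^{-n}(1+o(1))$. Letting $\eta\downarrow0$ proves the claim.
\end{proof}

Finally, we explain why the formula of~\cite{shcb} for the commuting case has to be replaced.

\begin{example}
That formula regularizes a measured relative entropy. It minimizes over states with the marginals of $\rho^n$, and maximizes over local orthonormal bases that diagonalize $\rho_A^n$ and $\rho_B^n$. For $\rho=\ket{00}\bra{00}$, the minimization is trivial and both bases must contain $\ket0^{\otimes n}$. The formula then gives $-\log\bra{00}\sigma\ket{00}$.

Let $\sigma$ be a product state of which $\ket{00}$ is not an eigenvector. The quantum Stein lemma at each site gives $\dC=-\bra{00}\log\sigma\ket{00}$, which is strictly larger by Jensen's inequality. So the formula is too small here.

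Allowing all local bases makes it too large. For $\sigma_q$, measure both qubits in the basis $\ket\pm$. The results disagree with probability $1/2$ under $\rho$ and $q/2$ under $\sigma_q$. The measured relative entropy diverges as $q\downarrow0$, whereas $\dC$ stays bounded by Proposition~\ref{prop:notproj}.
\end{example}

\section{Summary}\label{sec:summary}
For full-rank nulls, we identified the zero-rate Stein exponents for classical and for quantum messages as regularized $e$-powers. We proved exponential strong converses for both, and showed that simultaneous messages are optimal. The two exponents agree with the single-letter projection for classical states, but all three quantities can differ for quantum states. Three questions remain open. The first is what happens for singular nulls, where replacing local systems is no longer cheap. The second is whether unlimited prior entanglement increases $\dQ$. The third is whether $\dC$ and $\dQ$ can be computed to any prescribed accuracy.

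\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Along a fixed classical transcript, each party applies a sequence of local trace-nonincreasing operations. The event that this transcript occurs and Bob rejects is therefore a product test. There are at most $2^k$ transcripts.

For quantum messages, dilate all local operations to isometries. Moving one qubit from Alice to Bob is the operator $\sum_{b\in\{0,1\}}\bra b_A\otimes\ket b_B$, and similarly in the other direction. The isometry $U$ of the whole protocol is thus a sum of $2^k$ product operators. The test is $U^\dagger(\one\otimes P)U$ for an operator $P$ on Bob's side, so its Schmidt rank is at most $4^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Write $\tau=\rho^n$, $\mu=\rho_A^n$ and $\nu=\rho_B^n$. Compressing $T$ to the support of $\mu\otimes\nu$ preserves both traces and does not increase its Schmidt rank. So we may assume that $\mu$ and $\nu$ are invertible. Since $a\otimes\one$ commutes with $\one\otimes b$, Cauchy--Schwarz gives
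\[
|\Tr\tau(a\otimes b)|\le\min\bigl\{\|a\mu^{1/2}\|_2\,\|\nu^{1/2}b\|_2,\ \|\mu^{1/2}a\|_2\,\|b\nu^{1/2}\|_2\bigr\}.
\]
For $\|x\|_2=\|y\|_2=1$, consider the entire function
\[
f(z):=\Tr\tau\bigl(\mu^{-z/2}x\mu^{-(1-z)/2}\otimes\nu^{-(1-z)/2}y\nu^{-z/2}\bigr).
\]
It is bounded on the strip $0\le\operatorname{Re}z\le1$. The first estimate gives $|f|\le1$ on $\operatorname{Re}z=0$, and the second gives $|f|\le1$ on $\operatorname{Re}z=1$. By the three-lines theorem, $|f(1/2)|\le1$.

Now take a Schmidt decomposition $(\omega^n)^{1/4}T(\omega^n)^{1/4}=\sum_{j\le\sr(T)}s_j\,x_j\otimes y_j$ for the Hilbert--Schmidt inner product. Applying the last bound to each term gives $\Tr\tau T\le\sum_js_j$. Finally, since $0\le T\le\one$,
\[
\sum_js_j^2=\Tr(\omega^n)^{1/2}T(\omega^n)^{1/2}T\le\Tr\omega^nT.
\]
The claim follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
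Since $h(\kappa)=o(\sqrt\kappa)$ as $\kappa\downarrow0$, we can choose $\kappa\in(0,\theta)$ with $2\gamma:=\theta\log(1+2\sqrt\kappa)-h(\kappa)>0$. Let $\ell=\lfloor\kappa n\rfloor$ and $r=\lfloor\theta n\rfloor$, and let $C_r$ be the Chebyshev polynomial of degree $r$. Put
\[
p(w):=\frac{C_r(1+2\kappa-2w/n)}{C_r(1+2\kappa)}\prod_{i=1}^\ell\Bigl(1-\frac wi\Bigr).
\]
Then $p(0)=1$, and $p$ vanishes at $1,\dots,\ell$. For integers $\ell<w\le n$, the numerator has modulus at most one, and the product has modulus $\binom{w-1}\ell\le e^{nh(\kappa)}$. The denominator is at least $\frac12(1+2\sqrt\kappa)^r$. Hence $|p(w)|\le4e^{-2\gamma n}\le e^{-\gamma n}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
Run two bets on disjoint sets of copies and multiply their payoffs. Under each null state the payoffs are independent, so the product has mean at most one. The $e$-powers add and the sizes multiply. Two product bets $(M,N)$ and $(M',N')$ combine into the product bet $(M\otimes M',N\otimes N')$. This proves both inequalities.

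Since $a_n(J)$ is nondecreasing in $J$ and $\lfloor e^{nR}\rfloor\lfloor e^{mR}\rfloor\le\lfloor e^{(n+m)R}\rfloor$, Fekete's lemma applies to both sequences, and $d(R)$ is nondecreasing. The constant payoff one gives the lower bound zero. Every payoff has mean at most $\lambda^{-n}$ under $\rho^n$, so Jensen's inequality gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wealth}]
Let $d$ be the relevant exponent. Fix $r>d$ and write $n=t_k$. The event $\{W_n\ge e^{nr}\}$ is the test of a zero-rate protocol, and its level is at most $e^{-nr}$. By Theorem~\ref{thm:converse} and Lemma~\ref{lem:structure}, its probability $\pi_n$ under $\rho$ tends to zero. Also, $\E_\rho[(\log(\lambda^nW_n))^+]\le\E_\rho[\lambda^nW_n]\le1$. Therefore
\[
\E_\rho[\log W_n]\le nr+\pi_n\,n\log(1/\lambda)+1.
\]
Dividing by $n$, and letting $k\to\infty$ and then $r\downarrow d$, proves the upper bound.

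For attainment, let the $j$th block have length $j$. On it, run the test $T_j$ of Proposition~\ref{prop:achieve}. Pay $\frac12+\frac1{2\beta_j(T_j)}$ on rejection and $\frac12$ otherwise. The running product of these payoffs is a nonnegative supermartingale under every null state, starting from one. The $j$th factor has mean logarithm at least $jd-o(j)$ under $\rho$, and it uses communication $o(j)$. Summing over $j$ shows that the process has zero rate and growth rate at least $d$.
\end{proof}

\end{document}
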